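# Monad structures on composite functors: probability, non-determinism and arbitrary layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahlqvist and Neves proved that the composite $\mathsf{PD}$ of the powerset and distribution functors carries no monad structure. We show that this is an instance of a dichotomy in which neither layer is fixed. Let $F$ be a set functor with supports and $G$ *any* set functor. If $FG$ is a non-trivial monad, then a fibre of $F$ preserves finite products, as a reader functor does, or a summand of $G$ maps naturally to the functor of countably complete ultrafilters. The latter can be replaced by the identity functor for all $F$ and $G$ if and only if there is no measurable cardinal.

We deduce that two layers of commutative, idempotent choice cannot be reconciled by inserting further layers between or inside them. We also determine exactly when two affine monads with supports compose.

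**Keywords:** monad, distributive law, probabilistic choice, non-determinism, measurable cardinal

## 1 Introduction

The following program tosses a coin, consults its environment, and may fail.

```
int x = bernoulli(0.5);
if (read_input() == x) abort(); else return x;
```

Its three effects are modelled by the finitely supported distribution monad $\mathsf D$, the powerset monad $\mathsf P$ and the maybe monad $\mathsf M$. To compose such programs one would like a monad structure on a composite such as $\mathsf{PDM}$ or $\mathsf{DPM}$. *Does one exist? More generally, what must two functors look like for their composite to be a monad?*

An argument of Plotkin [14] excludes distributive laws $\mathsf{DP}\to\mathsf{PD}$. Dahlqvist and Neves [4, §6.2] showed that $\mathsf{PD}$ has no monad structure of any kind, and Klin and Salamanca [10] proved the same for $\mathsf P^n$ with $n\geq2$.

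The general results in the literature concern distributive laws. Those over $\mathsf P$ are excluded in [10] for pointed functors that preserve inverse images and have a non-trivial idempotent term, and in [13] for lattices. Zwart and Marsden [15] exclude them for large classes of algebraic theories, including the laws that would make $\mathsf{DD}$ or $\mathsf{DP}$ a monad. More recently, Goncharov et al. [6] determined which accessible functors distribute over $\mathsf P$, and Fujii et al. [5] gave a general construction of distributive laws. An arbitrary monad structure need not arise from such a law, and even its unit is unknown: every subset of $[0,1]$ defines a natural transformation $\mathsf{Id}\to\mathsf{PDM}$.

**Approach and contributions.** Section 2 states our main result, Theorem 1, which constrains every non-trivial monad structure on a composite $FG$. Its only hypothesis is that elements of the outer functor $F$ have supports. The inner functor $G$ is arbitrary, and neither functor needs to be a monad or to have a rank.

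Section 3 contains the argument. Its last step is a form of Plotkin's, which needs a notion of the variables occurring in an element of $G$. An arbitrary functor has no such notion, and the main work is to extract one from the monad structure on $FG$.

Section 4 derives no-go theorems for stacks of any height, including those of [4, 10], and two exact criteria. Section 5 shows that the hypothesis on $F$ cannot be dropped and that the conclusion on $G$ is sharp. Proofs are collected in the appendix.

## 2 Decomposing the two layers

We work in ZFC, and functors are endofunctors of $\mathbf{Set}$ unless stated otherwise. Put $2=\{0,1\}$. A functor $F$ is *non-trivial* if $F2$ has at least two elements, and *connected* if $F1\cong1$. A connected monad is called *affine*. As in [4], $\mathsf Q$ is the non-empty powerset and $\mathsf H=\coprod_{d\geq0}\hom([0,d],-)$ is the hybrid functor.

The image of a filter $\mathcal F$ under a map $f$ is $f_*\mathcal F=\{B\mid f^{-1}B\in\mathcal F\}$. We write $\mathsf UX$ for the set of ultrafilters on $X$ that are closed under countable intersections. Thus $\mathsf UX\cong X$ for countable $X$, and $\mathsf U\cong\mathsf{Id}$ exactly when there is no measurable cardinal [9, Ch. 10].

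**The outer layer.** A functor $F$ *has supports* if there is a natural transformation $\operatorname{supp}:F\to\mathsf P$ such that $Ff(w)=Ff'(w)$ whenever $f$ and $f'$ agree on $\operatorname{supp}w$. Examples are $\mathsf P$, $\mathsf Q$, $\mathsf D$, multisets with non-negative weights, and all polynomial functors, including $\mathsf M$ and $\mathsf H$. The class is closed under composition: take the union of the supports of the elements of the support.

Let $u\in FI$ and $k\in\operatorname{supp}u$. Put $I[X]=(I\setminus\{k\})+X$, and let $\pi:I[X]\to I$ send $X$ to $k$ and fix the rest. The *fibre* of $F$ at $(u,k)$ is the functor
$$F_{u,k}X=\{s\in F(I[X])\mid F\pi(s)=u\}.$$
It is connected and has supports, obtained by intersecting those of $F$ with $X$. They are non-empty, so $F_{u,k}\emptyset=\emptyset$.

Every fibre of $\mathsf P$ or $\mathsf Q$ is isomorphic to $\mathsf Q$, and every fibre of $\mathsf D$ to $\mathsf D$. These do not preserve binary products. The fibres of a polynomial functor are reader functors $(-)^R$, which do.

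**The inner layer.** Every functor $G$ is the coproduct of its *summands* $G_i$, $i\in G1$, where $G_iX$ is the preimage of $i$ under $G!:GX\to G1$. Each $i$ determines a natural transformation $\iota_i:\mathsf{Id}\to G_i$, whose values we call *points*. We call $i$ *faithful* if $\iota_i$ is injective on $2$, and hence on every set.

**Theorem 1.** *Let $F$ have supports and let $G$ be any functor. Suppose that $FG$ is non-trivial and carries a monad structure with unit $\eta$, and put $u=\eta_1(*)\in F(G1)$. Then for some $k\in\operatorname{supp}u$ at least one of the following holds:*

* *(a) the fibre $F_{u,k}$ preserves finite products;*
* *(b) there is a natural transformation $G_k\to\mathsf U$.*

*In (b) one can replace $\mathsf U$ by $\mathsf{Id}$ if $G$ is finitary, or if $F$ is $\mathsf P$ or $\mathsf Q$, or if there is no measurable cardinal. In each of these three cases, if $G$ preserves inverse images, then (b) can be replaced by $G_k\cong\mathsf{Id}$.*

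For $\mathsf{PD}$ we have just seen that (a) fails. So does (b), since the fair coin in $\mathsf D2$ is invariant under swapping $0$ and $1$, and no element of $\mathsf U2$ is. This recovers the theorem of [4].

## 3 Analysing an arbitrary monad structure

Throughout this section, $T=FG$ and $u$ are as in Theorem 1, and $I=G1$. We write $f^\dagger$ for Kleisli extension.

**Substitution.** Call $t\in TX$ *total* if $T!(t)=u$. The total elements form the affine part of $T$ [12], and they are the only elements we use. For total $\gamma\in TN$ and $t_n\in TX_n$ $(n\in N)$, put
$$\gamma\langle t_n\rangle=\big(n\mapsto T\mathrm{in}_n(t_n)\big)^\dagger(\gamma)\in T\Big(\coprod_nX_n\Big).$$
For a constant family $t\in TX$ we write this as $\gamma\otimes t\in T(N\times X)$. The monad laws give
$$T\Big(\coprod_n f_n\Big)(\gamma\langle t_n\rangle)=\gamma\langle Tf_n(t_n)\rangle,\qquad T(f\times f')(\gamma\otimes t)=Tf(\gamma)\otimes Tf'(t),\tag{1}$$
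and totality gives
$$T\pi_1(\gamma\langle t_n\rangle)=\gamma,\qquad T\pi_2(\gamma\otimes t)=t.\tag{2}$$

Put $t^1=t$ and $t^{m+1}=t\otimes t^m$. This defines $t^L\in T(X^L)$ for every non-empty finite chain $L$. By (1), (2) and induction, deleting any one coordinate sends $t^{m+1}$ to $t^m$. Hence restriction to a non-empty subchain $L'$ sends $t^L$ to $t^{L'}$.

A family $(g_i\in G_iN)_{i\in I}$ gives a total element
$$[g_i]_i=F(i\mapsto g_i)(u)\in TN,$$
naturally in $N$. In particular, $\eta(x)=[\iota_i(x)]_i$.

**Observing one summand.** Fix a faithful $k\in\operatorname{supp}u$, and put $\Phi=F_{u,k}$ and $\iota=\iota_k$. Collapsing each $G_iX$ with $i\ne k$ to $i$ gives a map $GX\to I[G_kX]$. Its image under $F$ sends a total $t\in TX$ to an element $|t|\in\Phi(G_kX)$, naturally in $X$. Put $\Omega(t)=\operatorname{supp}|t|\subseteq G_kX$, so that
$$\Omega(Tf(t))=Gf[\Omega(t)].$$
If $N\neq\emptyset$, every $g\in G_kN$ extends to a family $(g_i)_i$, so there is a total $\gamma$ with $\Omega(\gamma)=\{g\}$.

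In the other direction, let $X$ have a base point $x_0$. Map $I[X]$ to $GX$ by $x\mapsto\iota(x)$ and $i\mapsto\iota_i(x_0)$. The image of this map under $F$ sends $s\in\Phi X$ to a total element $\hat s\in TX$, its *lift*. Lifting is natural for maps that preserve base points, and $|\hat s|=\Phi\iota(s)$. In particular, $\Omega(\hat s)$ consists of points.

We think of $\Omega(t)$ as a sample space. For total $t\in TZ$ and maps $e,e':Z\to X$, write $e\sim_t e'$ if $Ge$ and $Ge'$ agree on $\Omega(t)$. Choose a left inverse $v:G_kX\to X$ of $\iota$ for each non-empty $X$. The *joint law* of a family of maps $e_m:Z\to X_m$ is
$$\operatorname{law}(t;(e_m))=\Phi\big(\langle v\circ Ge_m\rangle_m\big)(|t|)\in\Phi\Big(\prod_mX_m\Big).$$
Its marginals, that is, its images under projections, are the joint laws of the subfamilies. It is unchanged if each $e_m$ is replaced by a $\sim_t$-equivalent map. The definitions also give
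$$
\begin{gathered}
e\sim_{Tf(t)}e'\iff ef\sim_te'f,\\
\operatorname{law}(Tf(t);(e_m))=\operatorname{law}(t;(e_mf)),\qquad
\operatorname{law}(\hat s;(e_m))=\Phi\langle e_m\rangle_m(s).
\end{gathered}\tag{3}
$$

The first lemma adapts the familiar fact that affine relevant monads preserve products [11, 7].

**Lemma 2.** *If $\pi_1\sim_{\hat s^2}\pi_2$ for every pointed set $X$ and every $s\in\Phi X$, then $\Phi$ preserves finite products.*

**Decisive sets.** For $B\subseteq N$ define $d_B:N\times X\times X\to X$ by
$$d_B(n,x,x')=\begin{cases}x&\text{if }n\in B,\\ x'&\text{otherwise.}\end{cases}$$
Call $B$ *decisive* for a total $\gamma\in TN$ if $d_B\sim_{\gamma\otimes\hat s^2}d_N$ for every pointed $X$ and every $s\in\Phi X$. Informally, resampling the arguments outside $B$ has no effect on summand $k$.

**Lemma 3.** *The decisive sets of $\gamma$ form a filter $\rho(\gamma)$, and $\rho(Tf(\gamma))=f_*\rho(\gamma)$. If $\Phi$ does not preserve finite products, this filter is proper.*

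**Lemma 4.** *If there is a total $\gamma\in T\mathbb N$ for which all cofinite sets are decisive, then $\Phi$ preserves finite products.*

**Recovering variables.** Let $c:2^3\to2$ be the map $(x,y,z)\mapsto(x\wedge y)\vee z$. Define subsets of $G2$ by
$$E_0=\{\iota_i(1)\mid i\in I\},\qquad E_{m+1}=\{Gc(h)\mid h\in G(2^3),\ G\pi_1(h)\in E_m,\ G\pi_2(h)\in E_m\}.$$
The map $x\mapsto(x,x,0)$ shows that $E_m\subseteq E_{m+1}$. Put $E=\bigcup_mE_m$. For $g\in G_iX$ let
$$\sigma(g)=\{B\subseteq X\mid G\chi_B(g)\in E\},$$
where $\chi_B$ is the characteristic function of $B$.

This is a filter: it contains $X$, and $\chi_{B''}=c\circ\langle\chi_B,\chi_{B'},\chi_{B''}\rangle$ whenever $B\cap B'\subseteq B''$. Clearly $\sigma(Gf(g))=f_*\sigma(g)$. The filter is proper exactly when $\iota_i(0)\notin E$, in which case we call $i$ *regular*. A regular $i$ is faithful, and $\sigma(\iota_i(x))$ is then the principal ultrafilter at $x$.

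An arbitrary functor need not have a regular summand. The monad structure forces one.

**Lemma 5.** *If no fibre $F_{u,k}$ preserves finite products, then some $k\in\operatorname{supp}u$ is regular.*

On a regular summand we can run Plotkin's argument.

**Lemma 6.** *Let $k\in\operatorname{supp}u$ be regular and $g\in G_kN$. Suppose that all one-coordinate marginals of $r\in F_{u,k}(X^N)$ are equal. Then $z_*\sigma(g)$ is a principal ultrafilter for every $z\in\operatorname{supp}r$.*

When (a) fails, Lemma 6 makes every $\sigma(g)$ with $g\in G_kN$ an ultrafilter, and Lemma 4 makes it countably complete. This gives the transformation in (b).

## 4 Combining effects

**A negative result for stacks.** A *choice operation* on a functor $S$ is a commutative and idempotent natural transformation $S\times S\to S$. Examples are union and the average of two distributions.

**Corollary 7.** *Let $S$ and $S'$ have choice operations, let $K_1$ and $S$ have supports, and let $K_2$ and $K_3$ be arbitrary functors. If $K_1SK_2S'K_3$ is non-trivial, it carries no monad structure.*

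**Example 8.**

1. There is no monad structure on $\mathsf{DD}$, $\mathsf{DP}$, $\mathsf{PDM}$, $\mathsf{DPM}$ or $\mathsf{QHD}$. The same holds for every word in $\mathsf P,\mathsf Q,\mathsf D,\mathsf M,\mathsf H$ with at least two occurrences of letters from $\{\mathsf P,\mathsf Q,\mathsf D\}$.
2. The inner choice need not have supports. If $G$ is the free lattice monad or the real vector space monad, then none of $\mathsf PG$, $\mathsf QG$, $\mathsf DG$ is a monad.

**An exact result for affine monads.** For connected layers with supports, arbitrary monad structures allow no more composites than distributive laws do.

**Theorem 9.** *Let $F$ be a connected functor and $G$ an affine monad, both non-trivial and with supports. The following are equivalent.*

* *(i) $FG$ carries a monad structure.*
* *(ii) $F$ carries a monad structure and, for every set $X$ and every $g\in GX$, preserves products indexed by $\operatorname{supp}g$.*
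* *(iii) $F$ carries a monad structure for which there is a distributive law $GF\to FG$.*

For such an $F$, therefore, $F\mathsf D$ is a monad exactly when $F$ is a monad preserving finite products. The implication from (ii) to (iii) is a standard lifting argument; compare [5] for finitary $G$.

**An exact result for the powerset.**

**Corollary 10.** *Let $G$ preserve weak pullbacks, with $G1\ne\emptyset$. Then $\mathsf PG$ carries a monad structure if and only if some summand of $G$ is isomorphic to $\mathsf{Id}$.*

In particular $\mathsf{PH}$ is a monad, although the construction for $\mathsf{QH}$ in [4] does not extend to it. The structure obtained here does not concatenate evolutions.

## 5 Testing the limits of the dichotomy

**Ultrafilters are unavoidable.** Measurable cardinals are known to govern the existence of non-identity exact set functors [3]. They also decide whether Theorem 1 holds in its simplest form.

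**Proposition 11.** *The functor $\mathsf{DU}$ is a monad. Consequently, Theorem 1 holds for all $F$ and $G$ with $\mathsf{Id}$ in place of $\mathsf U$ if and only if there is no measurable cardinal.*

**The inner layer can be large.** Without preservation of inverse images, the transformation $G_k\to\mathsf{Id}$ cannot be improved to an isomorphism.

**Proposition 12.** *Let $S$ be $\mathsf D$ or $\mathsf Q$, and let $G$ be finitary and connected. Then $G$ embeds in a connected functor $G'$ such that $SG'$ is a non-trivial monad if and only if there is a natural transformation $G\to\mathsf{Id}$.*

**The outer layer needs a hypothesis.** Let $\mathsf VX$ and $\mathsf D_\pm X$ consist of the finitely supported real functions on $X$ with sum $0$ and $1$, respectively.

**Proposition 13.** *Both $(\mathsf{Id}\times\mathsf V)\mathsf D$ and $\mathsf D_\pm\mathsf D_\pm$ are monads.*

In both composites the outer functor is connected and does not preserve binary products, while the inner one has a choice operation. So the dichotomy fails once weights can cancel.

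**The dichotomy is not sufficient in general.** The functor $\mathsf H$ has an identity summand, yet we have the following.

**Proposition 14.** *There is no monad structure on $\mathsf{DH}$.*

## 6 Conclusion

The obstruction to a monad on $\mathsf{PD}$ depends very little on either factor. When the outer layer has supports, a non-trivial composite monad needs a product-preserving fibre outside, or a summand inside from which a value can be read off naturally, at least on countable sets. For affine monads with supports this leads to an exact criterion. We have not obtained a necessary and sufficient condition for arbitrary pairs, nor treated outer functors without least supports, such as the filter functor.

## Appendix: Proofs

**Proof of Lemma 2.** Since $\Phi1\cong1$ and $\Phi\emptyset=\emptyset$, it suffices to treat the product of two non-empty sets $X$ and $Y$. Choose base points. For $s\in\Phi X$ and $s'\in\Phi Y$ put
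$$s*s'=\operatorname{law}(\hat s\otimes\hat s';\pi_1,\pi_2).$$
By (2) and (3), its marginals are $s$ and $s'$.

Conversely, let $r\in\Phi(X\times Y)$ have marginals $s,s'$ under the projections $p,q$. By (1), (3) and the hypothesis,
$$s*s'=\operatorname{law}(\hat r^2;p\pi_1,q\pi_2)=\operatorname{law}(\hat r^2;p\pi_1,q\pi_1)=\operatorname{law}(\hat r;p,q)=r.$$
So $*$ is inverse to the canonical map $\Phi(X\times Y)\to\Phi X\times\Phi Y$. ∎

**Proof of Lemma 3.** Naturality follows from (1), (3) and the identity $d_B\circ(f\times\mathrm{id})=d_{f^{-1}B}$.

We next prove a statement that is also needed for Lemma 4. Let $L_n$ $(n\in N)$ be non-empty finite chains and $w=\gamma\langle\hat s^{L_n}\rangle$. For $\ell\in\prod_nL_n$ define $e_\ell:\coprod_nX^{L_n}\to X$ by $e_\ell(n,z)=z(\ell_n)$. We claim:
$$\text{if $\ell$ and $\ell'$ agree on a decisive set $B$, then }e_\ell\sim_we_{\ell'}.\tag{4}$$

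Enlarging the chains replaces $w$ by an element that restricts to $w$. By (3), this affects neither equivalences nor joint laws among the original maps $e_\ell$. So adjoin a new top element $\infty$ to each $L_n$, and let $\ell''$ equal $\ell$ on $B$ and $\infty$ elsewhere. The map
$$(n,z)\mapsto(n,z(\ell_n),z(\infty))$$
sends $w$ to $\gamma\otimes\hat s^2$. Its composites with $d_N$ and $d_B$ are $e_\ell$ and $e_{\ell''}$, so $e_\ell\sim_we_{\ell''}$. Likewise $e_{\ell'}\sim_we_{\ell''}$, which proves (4).

The set $N$ is decisive. Let $B,B'$ be decisive and $C\supseteq B\cap B'$. The sets $N$ and $B\cup C$ have the same intersection with $B$, while $B\cup C$ and $C$ have the same intersection with $B'$. Applying (4) with two-element chains gives $d_N\sim d_{B\cup C}\sim d_C$ at $\gamma\otimes\hat s^2$. Hence $C$ is decisive.

Finally, if $\emptyset$ is decisive, then (2) and (3) give the hypothesis of Lemma 2. ∎

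**Proof of Lemma 4.**

*Step 1: elements of $\Phi$ are determined by countable towers of images.* Let $p_m:Z\to Y_m$ $(m\in\mathbb N)$ be jointly injective, and suppose that $p_m=p_{nm}p_n$ for suitable maps $p_{nm}$ whenever $n\geq m$. Let $r_0,r_1\in\Phi Z$ have the same image $s_m$ under every $p_m$. We show that $r_0=r_1$.

Choose a base point in $Z$, and take its images as base points of the $Y_m$. Put $w=\gamma\langle\hat s_n\otimes\hat r_0\rangle$, and define $c_m:\coprod_n(Y_n\times Z)\to Y_m$ by
$$c_m(n,y,z)=\begin{cases}p_{nm}(y)&\text{if }n\geq m,\\ p_m(z)&\text{otherwise.}\end{cases}$$
For $j\in2$, the map $\varphi(n,z,z')=(n,p_n(z),z')$ sends $w_j=\gamma\otimes(\hat r_j\otimes\hat r_0)$ to $w$. Moreover,
$$c_m\varphi=d_{\{n\mid n\geq m\}}\circ(\mathrm{id}\times p_m\times p_m),$$
and $\mathrm{id}\times p_m\times p_m$ sends $w_j$ to $\gamma\otimes\hat s_m^2$. As cofinite sets are decisive, $c_m\varphi$ is $\sim_{w_j}$-equivalent to $(n,z,z')\mapsto p_m(z)$. By (2) and (3),
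$$\operatorname{law}(w;(c_m))=\operatorname{law}(\hat r_j;(p_m))=\Phi\langle p_m\rangle_m(r_j).$$
The left side does not depend on $j$, and $\langle p_m\rangle_m$ has a left inverse. So $r_0=r_1$.

*Step 2: an infinite power of $s$.* Fix a pointed set $X$ and $s\in\Phi X$. Put $L_n=\{-n,\dots,n\}$ and $w=\gamma\langle\hat s^{L_n}\rangle$. For $m\in\mathbb Z$, let $\ell^m_n$ be $m$ if $|m|\leq n$, and $0$ otherwise. Define
$$r=\operatorname{law}\big(w;(e_{\ell^m})_{m\in\mathbb Z}\big)\in\Phi(X^{\mathbb Z}).$$

We compute its marginal on a non-empty finite set $L\subseteq\mathbb Z$. Enlarge each $L_n$ to $L_n\cup L$. By (4), each $\ell^m$ with $m\in L$ may then be replaced by the constant sequence $m$. The map $(n,z)\mapsto z|_L$ sends the enlarged $w$ to $\hat s^L$. So the marginal is
$$\operatorname{law}\big(\hat s^L;(\pi_m)_{m\in L}\big),$$
which depends only on the length of the chain $L$.

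Apply Step 1 to the restrictions $X^{\mathbb Z}\to X^{\{-m,\dots,m\}}$. It shows that $r$ is invariant under $z\mapsto z\circ\alpha$ for every strictly increasing $\alpha:\mathbb Z\to\mathbb Z$.

*Step 3: every sequence in $\operatorname{supp}r$ is periodic.* Let $\tau$ be the shift on $X^{\mathbb Z}$. Let $Y_m$ be the set of orbits of the group generated by $\tau^{3^m}$, and let $Z$ be the inverse limit of the $Y_m$, with projections $p_m$. Let $a:X^{\mathbb Z}\to Z$ be the canonical map.

Put $j_m=(3^m-1)/2$. Since $j_{m+1}\equiv j_m\pmod{3^m}$, there is a map $b:X^{\mathbb Z}\to Z$ with $p_mb=p_ma\tau^{j_m}$ for all $m$. As $r$ is shift-invariant, Step 1 gives $\Phi a(r)=\Phi b(r)$.

Hence for every $z\in\operatorname{supp}r$ there is a $z'$ with $a(z')=b(z)$. If $z$ is not periodic, then $z'=\tau^jz$ for a unique integer $j$, and $j\equiv j_m\pmod{3^m}$ for all $m$. Then every power of $3$ divides $2j+1$, which is impossible.

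*Step 4: conclusion.* Let $\alpha(m)=m$ for $m\leq0$ and $\alpha(m)=m+1$ for $m\geq1$. If $z\in\operatorname{supp}r$, then $z\circ\alpha\in\operatorname{supp}r$ by Step 2. Both sequences are periodic and they agree on all $m\leq0$, so they are equal. In particular $z(1)=z(2)$.

The marginal of $r$ on $\{1,2\}$, which is $\operatorname{law}(\hat s^2;\pi_1,\pi_2)$, is therefore supported on the diagonal. For $h\in\Omega(\hat s^2)$, both $G\pi_1(h)$ and $G\pi_2(h)$ are points by (2), so they coincide. Lemma 2 now applies. ∎

**Proof of Lemma 5.** Since $T$ is non-trivial, $\eta(0)\neq\eta(1)$ in $T2$: otherwise every $f:2\to T2$ would be constant, as $f=f^\dagger\eta$. Since $\eta(x)=[\iota_i(x)]_i$, some member of $\operatorname{supp}u$ is faithful. We use the decisive sets that it defines.

We first show that
$$\text{if $g_i\in G_i2\cap E_m$ for all $i$, then $\{1\}$ is decisive for }[g_i]_i.\tag{5}$$
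For $m=0$ the element is $\eta(1)$, the image of $u$ under the map $*\mapsto1$, so naturality of $\rho$ applies.

For the inductive step, choose $h_i\in G_i(2^3)$ witnessing $g_i\in E_{m+1}$. By induction and naturality, $\pi_1^{-1}\{1\}$ and $\pi_2^{-1}\{1\}$ are decisive for $[h_i]_i$. So is $c^{-1}\{1\}$, which contains their intersection. Applying $Tc$ proves (5).

Define $\nu:I\to\mathbb N$ as follows. Put $\nu(i)=0$ if $i$ is regular, and otherwise put $\nu(i)=m+1$ for the least $m$ with $\iota_i(0)\in E_m$. By Lemmas 3 and 4, there is an $n$ such that $\mathbb N\setminus\{n\}$ is not decisive for $[\iota_i(\nu(i))]_i$. By naturality, $\{1\}$ is not decisive for $[g_i]_i$, where
$$g_i=\begin{cases}\iota_i(0)&\text{if }\nu(i)=n,\\ \iota_i(1)&\text{otherwise.}\end{cases}$$

If $n=m+1$, all $g_i$ lie in $E_m$, contrary to (5). So $n=0$. If no member of $\operatorname{supp}u$ were regular, we would have $[g_i]_i=\eta(1)$, again contrary to (5). ∎

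**Proof of Lemma 6.** The set $N$ is non-empty because $\sigma(g)$ is proper. Choose a total $\gamma\in TN$ with $\Omega(\gamma)=\{g\}$. Choose a base point of $X$, and take the corresponding constant map as base point of $X^N$. Let $s$ be the common marginal of $r$, and put $w=\gamma\otimes\hat r$.

By (2), there is an $h\in\Omega(w)$ with $G\pi_2(h)=\iota(z)$, and necessarily $G\pi_1(h)=g$. So $\sigma(h)$ contains $N\times\{z\}$. On this set the evaluation map $\mathrm{ev}:N\times X^N\to X$ agrees with $z\pi_1$. Hence
$$\sigma(G\mathrm{ev}(h))=z_*\sigma(g).$$
On the other hand, $T\mathrm{ev}(w)=\hat s$ by (1) and (2). So $G\mathrm{ev}(h)$ is a point, and its filter is a principal ultrafilter. ∎

**Proof of Theorem 1.** Suppose that (a) fails for every member of $\operatorname{supp}u$. Choose a regular $k\in\operatorname{supp}u$ by Lemma 5, and use the notation of Section 3 for this $k$. We show that $\sigma$ maps $G_k$ into $\mathsf U$.

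*The filters are ultrafilters.* By Lemma 2 there is an $s\in\Phi X$ with $\pi_1\not\sim_{\hat s^2}\pi_2$. The element $r=\operatorname{law}(\hat s^2;\pi_1,\pi_2)\in\Phi(X^2)$ has equal marginals. Since $G\pi_1$ and $G\pi_2$ send $\Omega(\hat s^2)$ to points, $\operatorname{supp}r$ contains an injective map $z:2\to X$. By Lemma 6, $\sigma(g)$ is a principal ultrafilter for every $g\in G_k2$. For arbitrary $g\in G_kN$ and $B\subseteq N$, applying this to $G\chi_B(g)$ shows that $\sigma(g)$ contains $B$ or its complement.

*They are countably complete.* An ultrafilter that is not countably complete has an image on $\mathbb N$ containing all cofinite sets. So suppose that $g\in G_k\mathbb N$ and that $\sigma(g)$ contains all cofinite sets. Choose $\gamma$ with $\Omega(\gamma)=\{g\}$.

Let $B$ be cofinite, let $s\in\Phi X$ be arbitrary, and let $h\in\Omega(\gamma\otimes\hat s^2)$. Then $\sigma(h)$ contains $B\times X^2$, on which $d_B$ and $d_{\mathbb N}$ agree. Hence $Gd_B(h)$ and $Gd_{\mathbb N}(h)$ have the same filter. Both are points, because both maps send $\gamma\otimes\hat s^2$ to $\hat s$. So they are equal. Thus all cofinite sets are decisive for $\gamma$, contradicting Lemma 4. This proves (b).

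*The three special cases.* If $G$ is finitary, each $\sigma(g)$ is the image of an ultrafilter on a finite set, and so is principal. It is also principal if there is no measurable cardinal. If $F$ is $\mathsf P$ or $\mathsf Q$, then $\Phi\cong\mathsf Q$. Lemma 6 with $X=N$, with $r$ the whole set $N^N$ and with $z=\mathrm{id}$ shows again that $\sigma(g)$ is principal. In each case $\sigma$ gives a natural transformation $G_k\to\mathsf{Id}$.

Suppose in addition that $G$ preserves inverse images. If $G\pi_1(h)$ and $G\pi_2(h)$ lie in $E_0$, then $h$ comes from $G(\{1\}\times\{1\}\times2)$, so $Gc(h)\in E_0$. Therefore $E=E_0$. If $\sigma(g)$ is principal at $x$, it follows that $G\chi_{\{x\}}(g)=\iota(1)$. So $g$ comes from $G\{x\}$, that is, $g=\iota(x)$. Hence $\iota:\mathsf{Id}\to G_k$ is an isomorphism. ∎

**Proof of Corollary 7.** Put $F=K_1S$ and $G=K_2S'K_3$, and write $\oplus$ for both choice operations. Let $u\in FI$ and $k\in\operatorname{supp}u$. Let $f_0,f_1:I\to I[2]$ send $k$ to $0$ and to $1$, respectively, and fix the rest. The element
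$$s=K_1\big(w\mapsto Sf_0(w)\oplus Sf_1(w)\big)(u)$$
lies in $F_{u,k}2$ by idempotence, and is invariant under the swap $\neg:2\to2$ by commutativity. Its images under $\langle\mathrm{id},\mathrm{id}\rangle$ and $\langle\mathrm{id},\neg\rangle$ have equal marginals and disjoint non-empty supports. So (a) fails.

The functor $S'K_3$ also has a choice operation. The same formula, with $K_2$, $S'K_3$ and the two maps $1\to2$, turns each $k\in G1$ into a swap-invariant element of $G_k2$. Since $\mathsf U2$ has no such element, (b) fails too. ∎

**Proof of Theorem 9.** By non-triviality and connectedness, all supports in $F$ and $G$ are non-empty. The points of $G$ are exactly its elements with singleton support.

*(i)⇒(ii).* Here $I=1$, so $\Phi=F$, all elements of $T$ are total, and $\hat s=F\iota(s)$ needs no base point.

After restricting an element of $G$ to its support, we may assume that $g\in GN$ has support $N$. Choose $\gamma$ with $\Omega(\gamma)=\{g\}$. Consider a product $Z=\prod_{n\in N}X_n$ with projections $p_n$. We may assume that all $X_n$ are non-empty, since $F\emptyset=\emptyset$. Define
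$$\theta:Z\to G\Big(\coprod_nX_n\Big),\qquad\theta(z)=G\big(n\mapsto(n,z_n)\big)(g).$$
The support of $\theta(z)$ is the graph of $z$, so $\theta$ is injective. Any element that projects to $g$ and is supported in this graph equals $\theta(z)$.

Let $r\in FZ$. Each $h\in\Omega(\gamma\otimes\hat r)$ projects to $g$ and to a point $\iota(z)$. So $h$ is supported in $N\times\{z\}$, and the map $(n,z')\mapsto(n,z'_n)$ sends it to $\theta(z)$. By (1) and (2),
$$\gamma\big\langle\widehat{Fp_n(r)}\big\rangle=F\theta(r).\tag{6}$$
Thus $r$ is determined by its marginals.

Conversely, let $s_n\in FX_n$ be given, and put $w=\gamma\langle\hat s_n\rangle$. Fix $m$, and collapse each $X_n$ with $n\ne m$ to a singleton. The collapsed family has product $X_m$; call its graph map $\theta_m$. By (6), the image of $w$ is $F\theta_m(s_m)$. So the support of each $h\in\Omega(w)$ meets $X_m$ in exactly one element.

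This holds for all $m$, so $\Omega(w)$ lies in the image of $\theta$, and $w=F\theta(r)$ for some $r$. Collapsing again gives $F\theta_m(Fp_m(r))=F\theta_m(s_m)$, whence $Fp_m(r)=s_m$. So $F$ preserves the product.

It remains to show that the lifts, which include the units, form a submonad of $T$. Let $N$ now be any set, let $s\in FN$ and $s_n\in FX$, and put $w=\hat s\langle\hat s_n\rangle$. Each $h\in\Omega(w)$ projects to a point $\iota(m)$, so it is supported in $\{m\}\times X$. Let $f$ fix this set and send every other $(n,x)$ to $(n,x_0)$, for a fixed $x_0\in X$. By (1),
$$h=Gf(h)\in\Omega(Tf(w))=Gf[\Omega(\hat s\otimes\hat s_m)].$$
The elements of $\Omega(\hat s\otimes\hat s_m)$ are points, since both their projections are. Hence $h$ is a point. So $w$ is a lift, and therefore so is $(n\mapsto\hat s_n)^\dagger(\hat s)=T\pi_2(w)$. This submonad is isomorphic to $F$ as a functor.

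*(ii)⇒(iii).* Let $\mathcal C$ be the class of sets $N$ such that $F$ preserves $N$-indexed products. It contains all supports of elements of $G$. It is closed under sums indexed by its members and, as $F1\cong1$, under passing to smaller cardinalities. Hence $G$ is presented by operations and equations whose sets of variables lie in $\mathcal C$: take the elements of $G$, restricted to their supports, with the equations for units and substitution.

The functors $\mathsf{Id}$, $F$ and $FF$ preserve these products. They therefore send $G$-algebras to $G$-algebras, and the unit and multiplication of $F$ are homomorphisms by naturality. So the monad $F$ lifts to the category of $G$-algebras. Such a lifting is equivalent to a distributive law $GF\to FG$ [2].

*(iii)⇒(i).* A distributive law $GF\to FG$ makes $FG$ a monad [2]. ∎

**Proof of Corollary 10.** Preservation of weak pullbacks implies preservation of inverse images, so necessity follows from Theorem 1.

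Conversely, let $G=\mathsf{Id}+K$. Then $K$ preserves weak pullbacks, so it extends to an endofunctor $\bar K$ of the category $\mathbf{Rel}$ of sets and relations [1]. Put $\bar G=\mathsf{Id}+\bar K$ and define natural transformations in $\mathbf{Rel}$ by
$$\varepsilon=[\mathrm{id},\emptyset]:\bar G\to\mathsf{Id},\qquad
\mu=[\mathrm{id},\mathrm{in}_2\circ\bar K\varepsilon]:\bar G\bar G=\bar G+\bar K\bar G\to\bar G.$$
The unit laws for $\mathrm{in}_1$ follow from $\varepsilon\circ\mathrm{in}_1=\mathrm{id}$. Associativity follows from $\varepsilon\circ\mu=[\varepsilon,\emptyset]=\varepsilon\circ\varepsilon_{\bar G}$.

So $\bar G$ is a monad on $\mathbf{Rel}$, the Kleisli category of $\mathsf P$. Transporting it along the Kleisli adjunction gives a monad on $\mathbf{Set}$ with functor $\mathsf PG$. ∎

**Proof of Proposition 11.** The finitely additive probability measures defined on all subsets of a set form a monad, with Kleisli extension given by integration [8]. Distinct ultrafilters are linearly independent as measures, so $\mathsf{DU}$ embeds in this monad. Its image contains the units.

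By linearity, it suffices to show that $f^\dagger(\mathcal V)$ lies in the image for $\mathcal V\in\mathsf UX$ and $f:X\to\mathsf{DU}Y$. Write
$$f(x)=\sum_{j\leq n_x}q_{x,j}\mathcal V_{x,j}.$$
There are continuum many possible lists of weights. Any map $X\to2^{\mathbb N}$ is constant on a member of $\mathcal V$, by countable completeness. So the list of weights has a constant value $(q_j)_{j\leq n}$ on some $B\in\mathcal V$. Then $f^\dagger(\mathcal V)=\sum_jq_j\mathcal V_j$, where
$$\mathcal V_j=\big\{C\subseteq Y\mid\{x\in B\mid C\in\mathcal V_{x,j}\}\in\mathcal V\big\}$$
is a countably complete ultrafilter. So $\mathsf{DU}$ is a monad.

Alternative (a) fails for $\mathsf D$, and $\mathsf U$ is connected. A natural transformation $\mathsf U\to\mathsf{Id}$ would send each ultrafilter to an element of all its members. Hence none exists if there is a measurable cardinal. The converse is part of Theorem 1. ∎

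**Proof of Proposition 12.** If $G'$ exists, Theorem 1 gives a natural transformation $G'\to\mathsf U$. Its restriction to the finitary functor $G$ takes principal values.

Conversely, let $\varepsilon:G\to\mathsf{Id}$ be natural. Let $WX$ be the monoid with generators $\underline g$ for $g\in GSX$, and relations $\underline g=1$ for the points $g$. It is free on the remaining generators. A Kleisli arrow $f:X\to SY$ acts by $\underline g\mapsto\underline{G(f^\dagger)(g)}$. This makes $W$ a functor from the Kleisli category of $S$ to monoids, and $W1$ is trivial.

Put $G'=\mathsf{Id}\times W$, which is connected. The natural map
$$G\to G',\qquad g\mapsto\big(\varepsilon(g),\underline{G\eta^S(g)}\big)$$
is injective. Indeed, $G\emptyset=\emptyset$, and $\eta^S$ has a left inverse on non-empty sets. So the second component distinguishes each non-point from every other element, while the first distinguishes the points.

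Give $SG'$ the unit $x\mapsto\eta^S(x,1)$. For $f:X\to SG'Y$, put $f_1=S\pi_1\circ f$ and define its extension, in the do-notation of $S$, by
$$f^\ddagger(m)=\mathbf{do}\ (x,w)\leftarrow m;\ (y,w')\leftarrow f(x);\ \mathbf{return}\ \big(y,\,W(f_1)(w)\cdot w'\big).$$
The unit laws are immediate. For a second Kleisli arrow $f'$ we have $(f'^\ddagger f)_1=f_1'^\dagger f_1$. So both sides of the associativity law draw $(x,w)$, $(y,w')$ and $(z,w'')$ in turn, and return
$$\big(z,\ W(f'_1)W(f_1)(w)\cdot W(f'_1)(w')\cdot w''\big).$$
The induced action on maps is that of $SG'$. ∎

**Proof of Proposition 13.** Let $R$ be $\mathsf D$ or $\mathsf D_\pm$, with its usual monad structure $(\eta,\mu)$. Let $W$ be a functor from the Kleisli category of $R$ to real vector spaces. Give $R\times W$ the unit $x\mapsto(\delta_x,0)$, and extend $f=\langle f_1,f_2\rangle$ by
$$f^\ddagger(p,w)=\Big(f_1^\dagger(p),\ W(f_1)(w)+\sum_xp(x)f_2(x)\Big).$$
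The unit laws are immediate. By linearity, both sides of the associativity law have second component
$$W(f_1')W(f_1)(w)+\sum_xp(x)\,W(f'_1)(f_2(x))+\sum_{x,y}p(x)\,f_1(x)(y)\,f_2'(y).$$
So $R\times W$ is a monad.

Taking $R=\mathsf D$, $WX=\mathsf{VD}X$ and $W(f)=\mathsf V(f^\dagger)$ gives the first claim.

For the second, take $R=\mathsf D_\pm$. Let $WX$ consist of those $w\in\mathsf VRX$ with $\sum_pw(p)\,p=0$, again with the action $\mathsf V(f^\dagger)$. Then $m\mapsto\big(\mu(m),\,m-R\eta(\mu(m))\big)$ is a natural isomorphism $RR\cong R\times W$. ∎

**Proof of Proposition 14.** Suppose that $T=\mathsf{DH}$ is a monad. The distribution $b=\frac12\eta(0)+\frac12\eta(1)\in T2$ is total and swap-invariant. By (1), its power $b^n\in T(2^n)$ is invariant under flipping any set of coordinates.

Take a surjection $f:[0,1]\to N=\{1,2,\dots\}$, so that $\delta_f\in TN$, and form $w=\delta_f\langle b^n\rangle$. Equation (1) and the first half of (2) do not need the outer element to be total. So $w$ projects to $\delta_f$, and $w$ is invariant under all flips within any one block $2^n$.

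An evolution in the support of $w$ therefore visits every block. The flips in block $n$ turn it into $2^n$ distinct members of that support. This holds for all $n$, although the support is finite, a contradiction. ∎
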